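\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Zakharov--Kuznetsov Equation]
{Large-Time Behavior of Arbitrary Solutions to the Zakharov--Kuznetsov Equation in a Rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q53; Secondary 35B40, 35B60}
\keywords{Zakharov--Kuznetsov equation, large data, critical rectangle, stationary solution, unique continuation, corner singularity}

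\begin{abstract}
The two-dimensional Zakharov--Kuznetsov equation without damping is studied in a rectangle under homogeneous boundary conditions. It is proved that every weak solution approaches the set of stationary solutions, with no restriction on the initial function or on the rectangle. The proof rests on a nonlinear unique continuation property, which fails for the linear equation. As consequences, the exact threshold of decay is identified and the zero solution is shown to be asymptotically stable in all rectangles, critical or not, with at most countably many exceptions.
\end{abstract}

\maketitle

\section{Introduction. Statement of main results}\label{S1}

The Zakharov--Kuznetsov equation (ZK)
\begin{equation}\label{1.1}
u_t+bu_x+u_{xxx}+u_{xyy}+uu_x=0,\qquad b\in\mathbb R,
\end{equation}
originates in plasma physics \cite{ZK}. For functions independent of $y$ it turns into the Korteweg--de~Vries equation (KdV). We study it for $t>0$ in $\Omega=(0,R)\times(0,L)$ under the conditions
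\begin{gather}
u\big|_{t=0}=u_0,\label{1.2}\\
u\big|_{\partial\Omega}=0,\qquad u_x\big|_{x=R}=0.\label{1.3}
\end{gather}
Global well-posedness of this problem in $L_2(\Omega)$ is due to Saut, Temam and Wang \cite{STW}. Regular solutions and more general boundary conditions were treated by Doronin and Larkin \cite{DL} and by Faminskii \cite{F}. The only dissipation in the problem is the flux through the left side:
\begin{equation}\label{1.4}
\frac d{dt}\iint_\Omega u^2\,dxdy=-\int_0^L u_x^2\big|_{x=0}\,dy .
\end{equation}
The question is what this flux does to solutions as $t\to+\infty$.

Exponential decay was proved in \cite{DL,F} for small data under a restriction on the rectangle, which in \cite{F} reads $b<\pi^2(3R^{-2}+L^{-2})$. Linearization cannot cover all rectangles. In the \emph{critical} ones, where
\begin{equation}\label{1.5}
b=\frac{4\pi^2}{3R^2}(k^2+km+m^2)+\frac{\pi^2l^2}{L^2}\qquad\text{for some }k,m,l\in\mathbb N,
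\end{equation}
the linear equation has nonzero solutions with zero flux. They are stationary for $k=m$ and oscillate periodically in time for $k\ne m$ (see \cite{DL}; the phenomenon was discovered for KdV by Rosier \cite{R}). To the best of our knowledge, the behavior of solutions to \eqref{1.1}--\eqref{1.3} has remained unknown for small data in critical rectangles, and for large data in any rectangle.

For KdV on an interval these questions go back to \cite{PVZ}. Large solutions decay if a localized damping is added \cite{PVZ,P}, while without it stationary solutions can exist \cite{DN}. Decay of small solutions at critical lengths was proved for two particular lengths in \cite{CCS,TCSC} and, under a nondegeneracy condition on the length, in \cite{N}. Nearly critical lengths are studied in \cite{NX}. The results at critical lengths use expansions with respect to the amplitude, as does the control theory in \cite{CC}, and so they do not extend to large solutions.

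Here we treat problem \eqref{1.1}--\eqref{1.3} for arbitrary data and arbitrary rectangles. We write $L_p$, $H^s$, $H_0^1$ for the spaces on $\Omega$, $\|\cdot\|$ for the norm in $L_2$ and $\iint$ for the integral over $\Omega$. For an interval $I$ put
$$
X(I)=C(I;L_2)\cap L_2(I;H^1_0),\qquad (Jv)(x,y)=\int_0^xv(x',y)\,dx'.
$$

\begin{definition}\label{D1}
A function $u\in X([0,T])$ satisfying \eqref{1.2} is a weak solution to \eqref{1.1}--\eqref{1.3} if
$$
\int_0^T\!\!\iint\Bigl[u(\varphi_t+b\varphi_x+\Delta\varphi_x)+\frac12u^2\varphi_x\Bigr]dt+\iint u_0\varphi\big|_{t=0}=0
$$
for all $\varphi\in L_2(0,T;H^2\cap H_0^1)$ with square integrable $\varphi_t,\varphi_{xxx},\varphi_{xyy}$ and with $\varphi|_{t=T}=0$, $\varphi_x|_{x=0}=0$. A solution on an unbounded interval is a function which is a solution on each compact subinterval. The set of weak solutions independent of $t$ is denoted by $\cS$.
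\end{definition}

Weak solutions of linear equations are defined in the same way. In the following theorems $b\in\mathbb R$ and $R,L>0$ are arbitrary.

\begin{theorem}\label{T1}
For every $u_0\in L_2$ the weak solution to \eqref{1.1}--\eqref{1.3} satisfies
$$
\lim_{t\to+\infty}\ \inf_{\phi\in\cS}\|u(t)-\phi\|=0 .
$$
Its trajectory is precompact in $L_2$. Its limit points as $t\to+\infty$ form a compact connected subset of $\cS$ and all have the same norm.
\end{theorem}

The core of the proof is the following unique continuation property.

\begin{theorem}\label{T2}
Let $u$ be a weak solution to \eqref{1.1}, \eqref{1.3} for $t\in\mathbb R$ such that $\|u(t)\|$ is constant, that is, $u_x|_{x=0}=0$. Then $u$ does not depend on $t$.
\end{theorem}

\begin{remark}
For the linear equation both theorems are false whenever \eqref{1.5} holds with $k\neq m$.
\end{remark}

\begin{theorem}\label{T3}
Let $m_*=\inf\{\|\phi\|:\phi\in\cS,\ \phi\ne0\}$.
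\begin{enumerate}
\item[(i)] If $\|u_0\|<m_*$, then $\|u(t)\|\to0$ as $t\to+\infty$. No larger number has this property.
\item[(ii)] The set $\cS$ is infinite. In particular, $m_*<+\infty$.
\item[(iii)] There is a countable set $\mathcal N$, independent of $b,R,L$, such that $m_*>0$ unless both $R/L\in\mathcal N$ and
\begin{equation}\label{1.6}
b=(2\pi k/R)^2+(\pi l/L)^2\qquad\text{for some }k,l\in\mathbb N .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $b>0$ the critical rectangles fill countably many curves in the $(R,L)$-plane. By \eqref{1.4} and Theorem~\ref{T3}, the zero solution is asymptotically stable at all points of these curves except at most countably many. Part (ii) shows that there is no rectangle in which $\cS$ can be replaced by $\{0\}$ in Theorem~\ref{T1}.
\end{remark}

\begin{remark}
We do not know whether $m_*$ ever vanishes. Nor do we prove that the limit point in Theorem~\ref{T1} is always unique, although it is unique as soon as one limit point is isolated in $\cS$. Theorems~\ref{T1} and~\ref{T2} carry over to the condition $u_y|_{y=L}=0$ by even reflection. The Dirichlet condition on one horizontal side is essential for the method, which gives nothing for KdV.
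\end{remark}

We start from two ideas of \cite{F}. The first is a weighted energy identity for equations with a right side $f_x$, $f\in L_2$, which also provides the trace $u_x|_{x=0}$ of a weak solution. The second, adapted there from \cite{R}, is the reduction by compactness to a problem with four boundary conditions in $x$. In \cite{F} that problem is linear and is solved by separation of variables. For the nonlinear problem we use the corners instead. The term $uu_x$ is incompatible with odd reflection in $y$, and the term $u_t$ is incompatible with even reflection in $x$. Together they produce logarithmic singularities at $(0,0)$ and $(R,0)$. The extra boundary condition forces the singularities at the two corners to agree, while the equation produces them with opposite signs. A comparison of the first logarithm and the first squared logarithm shows that $u_t$ vanishes at the corners to infinite order.

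Corner logarithms for the Laplacian are classical \cite{V,G}, and corners serve as an obstruction in a different overdetermined problem in \cite{BPS}. Time analyticity of bounded complete trajectories, and its use in unique continuation, appear for other equations in \cite{HR,JL}.

We rely on the following facts, see \cite[Theorem~1.1, Lemmas~2.10 and~2.11]{F}.

\begin{lemma}\label{L1}
{\rm(i)} For $u_0\in L_2$ and $T>0$ problem \eqref{1.1}--\eqref{1.3} has a unique weak solution. The map $u_0\mapsto u\in X([0,T])$ is Lipschitz on bounded sets.

{\rm(ii)} For $f\in L_2(0,T;L_2)$ and an initial function in $L_2$, the equation $w_t+bw_x+\Delta w_x=f_x$ with conditions \eqref{1.3} has a weak solution $w\in X([0,T])$, which is unique in $L_2(0,T;L_2)$. There is $\mu\in L_2((0,T)\times(0,L))$, the trace $w_x|_{x=0}$, such that
\begin{gather}
\frac d{dt}\iint w^2\rho+\iint(3w_x^2+w_y^2-bw^2)\rho'+\int_0^L\mu^2dy=-2\iint f(w\rho)_x,\label{1.7}\\
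\frac d{dt}\iint w\varphi=\iint\bigl[w(b\varphi_x+\Delta\varphi_x)-f\varphi_x\bigr]-\int_0^L\mu\varphi_x\big|_{x=0}dy\label{1.8}
\end{gather}
for $\rho\equiv1$ and $\rho\equiv1+x$, and for all $\varphi\in C^\infty(\overline\Omega)$ vanishing on $\partial\Omega$.
\end{lemma}

With $f=-u^2/2$ and $\rho\equiv1$ this justifies \eqref{1.4}. We also use Ladyzhenskaya's inequality
\begin{equation}\label{1.9}
\|w\|_{L_4}^2\le C\|w\|\,\|w\|_{H^1}.
\end{equation}

Section~\ref{S2} contains the linear tools and Section~\ref{S3} the algebra of expansions at a corner. Theorem~\ref{T2} is proved in Section~\ref{S4}, and Theorems~\ref{T1} and~\ref{T3} in Section~\ref{S5}.

\section{Auxiliary linear results}\label{S2}

For functions defined for all $t\in\mathbb R$ put
$$
[w]=\sup_t\|w\|_{X([t,t+1])},\qquad [w]_Y=\sup_t\|w\|_{L_2(t,t+1;Y)} .
$$
By \eqref{1.9}, $[w_1w_2]_{L_2}\le C[w_1][w_2]$.

\begin{lemma}\label{L2.1}
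Let $w$ be a weak solution on $\mathbb R$ to $w_t+bw_x+\Delta w_x+(\psi w)_x=f_x$ with conditions \eqref{1.3}, and let $[w]$, $[\psi]$, $[f]_{L_2}$ be finite. Then
$$
[w]\le C\bigl([w]_{H^{-2}}+[f]_{L_2}\bigr),
$$
where $C$ depends only on $b,R,L$ and an upper bound for $[\psi]$.
\end{lemma}

\begin{proof}
Use \eqref{1.7} with $\rho\equiv1+x$ and with $f-\psi w$ in place of $f$. By \eqref{1.9},
$$
\iint|\psi w(w\rho)_x|\le\varepsilon\|w\|_{H^1}^2+C(\varepsilon)\|\psi\|_{L_4}^4\|w\|^2,
$$
and the integral of $\|\psi\|^4_{L_4}$ over a unit interval is at most $C[\psi]^4$. Gronwall's lemma gives $\|w\|_{X([s,s+2])}\le C(\|w(s)\|+[f]_{L_2})$. Every unit interval contains a point $s$ with $\|w(s)\|\le[w]_{L_2}$, so $[w]\le C([w]_{L_2}+[f]_{L_2})$. It remains to use $\|w\|\le\varepsilon\|w\|_{H^1}+C(\varepsilon)\|w\|_{H^{-2}}$.
\end{proof}

\begin{lemma}\label{L2.2}
Let $V$ be a bounded holomorphic function of $t$ in a strip $|\Im t|<3\sigma$ with values in $H^2\cap H^1_0$, satisfying there
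\begin{equation}\label{2.1}
|\Delta V|\le C\bigl(|V|+|JV|+|JV_t|\bigr).
\end{equation}
If $|V(t,x,y)|\le C_k(x+y)^k$ for all $k$ and all real $t$, then $V\equiv0$.
\end{lemma}

\begin{proof}
We may assume $\sigma\le1$. Extend $V$ to the plane by odd reflections in the sides of $\Omega$. The extension is doubly periodic, bounded, locally in $H^2$, and satisfies \eqref{2.1}. Let $r$ be the distance to a point $P$. For $\tau\in\mathbb N+1/2$ we have the classical Carleman inequality
\begin{equation}\label{2.2}
\|r^{-\tau-1}Z\|_{L_2(\mathbb R^2)}\le\frac2\tau\|r^{1-\tau}\Delta Z\|_{L_2(\mathbb R^2)},
\end{equation}
valid when both sides are finite. Indeed, in terms of $\log r$ and the polar angle, the operator $r^{2-\tau}\Delta r^\tau$ has the symbol $(\tau+i\xi)^2-k^2$, $\xi\in\mathbb R$, $k\in\mathbb Z$, whose modulus is at least $\tau/2$.

Suppose that $JV=0$ on the vertical line through $P$ and that $|V|\le C_kr^k$ for all $k$ and real $t$. By the three lines theorem such bounds also hold for $|\Im t|\le\sigma$. Let $D$ be the unit disc about $P$ and
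$$
A_j(s)=\sup_{|\Im t|\le s}\|r^{-2j-1/2}V(t)\|_{L_2(D)} .
$$
Since $r$ increases along horizontal segments leaving the vertical line through $P$, we have $\|r^{-a}JV\|_{L_2(D)}\le\|r^{-a}V\|_{L_2(D)}$ for $a\ge0$, and likewise for $V_t$. Apply \eqref{2.2} with $\tau=2j-1/2$ to $\chi V$, where $\chi\in C_0^\infty(D)$ equals $1$ for $r\le1/2$. By \eqref{2.1} and Cauchy's estimate for $V_t$,
$$
A_j(s)\le\frac{C}{j(s'-s)}A_{j-1}(s')+C4^j,\qquad 0\le s<s'\le\sigma,\quad j\geq1 .
$$
Also $A_0(\sigma)\le C$. The constants do not depend on $P$. Iterate $n$ times with $s'-s=\sigma/n$. Since $n^n/n!\le e^n$, we get $A_n(0)\le C_1^n$ for all $n\geq 1$. Hence $V=0$ for $r<r_0=C_1^{-1/2}$.

Start from $P=(0,0)$ and move $P$ along the line $x=0$ by steps $r_0/2$. This shows that $V$ vanishes near every point of the line, and then that $V=JV=0$ for $|x|<r_0$. Now repeat the argument on the lines $x=r_0/2$, $x=r_0$, and so on.
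\end{proof}

We turn to the Poisson equation near the side $y=0$. For $n\ge1$ let $\cC^n$ be the algebra of functions which belong to $C^{n-1,\theta}([0,R]\times[0,L'])$ for all $\theta<1$ and $L'<L$. The same symbol is used for functions of one variable. An element of $\cC^n$ is \emph{flat} on a set if its derivatives of order less than $n$ vanish there. Put
$$
\zeta=x+iy,\qquad\tilde\zeta=R-x+iy .
$$
We need three standard properties of H\"older spaces.

\smallskip
(H1) If $f\in\cC^{n+1}$ and $f|_{y=0}=0$, then $f/y\in\cC^n$.

(H2) If $f\in\cC^n$ is flat on $y=0$, then $f\log y\in\cC^n$ and it is flat there. If $f\in\cC^n$ is flat at $(0,0)$, then $f\log\zeta\in\cC^n$ and it is flat there.

(H3) For $f\in\cC^n$ there is $Ef\in\cC^{n+2}$, linear in $f$, whose traces $a_p=\partial_y^pEf|_{y=0}$ satisfy
$$
a_0=a_1=0,\qquad a_{p+2}=\partial_y^pf\big|_{y=0}-a_p''\quad(p<n).
$$
In particular, $\Delta Ef-f\in\cC^n$ is flat on $y=0$.
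\smallskip

The first two follow from Taylor's formula. For the third, note that $a_p\in\cC^{n+2-p}$. Extend these functions to the line and take $Ef=\sum_p\frac{y^p}{p!}\int a_p(x-yz)\vartheta(z)\,dz$, where $\vartheta\in C_0^\infty$ has integral $1$ and zero moments of orders $1,\dots,n+1$.

Fix an integer $\nu\ge2$. For $n\ge\nu$ let $\cE^n$ consist of the functions
\begin{equation}\label{2.3}
f=f_0+A\log y+\Re(B\log\zeta)+\Re(\tilde B\log\tilde\zeta).
\end{equation}
Here $f_0,A\in\cC^n$, $\partial_y^pA|_{y=0}=0$ for $p<\nu$, and $B$, $\tilde B$ are complex polynomials in $x,y$ vanishing to order at least $\nu$ at $(0,0)$ and $(R,0)$ respectively.

\begin{lemma}\label{L2.3}
For $\nu\le n\le2\nu$ the class $\cE^n$ is closed under multiplication and under $J$.
\end{lemma}

\begin{proof}
The admissible coefficients $A$ form an ideal in $\cC^n$. A product $f_0B$ is the sum of an admissible polynomial and a function flat at $(0,0)$. By (H2), therefore, $\cE^n$ is a module over $\cC^n$. Products of terms from different corners reduce to this case by a partition of unity.

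Since $n\le2\nu$, a product $AA'$ is flat on $y=0$, and the products $BB'$, $B\overline{B'}$, $AB$ are flat at $(0,0)$. So the product of two terms with $\log y$, or of two terms from the same corner, lies in $\cC^n$. Moreover, $A\Re(B\log\zeta)$ is an admissible coefficient of $\log y$. This proves the first assertion.

Write $B$ as a polynomial in $\zeta,y$, and let $B_1$ be its primitive in $\zeta$ which vanishes for $\zeta=0$. Up to a polynomial, $J(B\log\zeta)$ equals $B_1\log\zeta-B_1|_{x=0}\log y$. Similarly, $J(\tilde B\log\tilde\zeta)$ equals $\tilde B_1\log\tilde\zeta$, with an admissible $\tilde B_1$, up to a smooth function. The first two terms in \eqref{2.3} clearly keep their form.
\end{proof}

Introduce the harmonic functions
$$
h_{m,j}=\Im(\zeta^m\log^j\zeta),\qquad\tilde h_{m,j}=\Im(\tilde\zeta^m\log^j\tilde\zeta).
$$
They vanish for $y=0$. On $x=R$ the function $h_{m,j}$ is smooth and odd in $y$. On $x=0$,
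\begin{equation}\label{2.4}
\begin{gathered}
h_{m,1}=\tfrac\pi2i^my^m,\quad h_{m,2}=\pi i^my^m\log y\quad(m\text{ even}),\\
h_{m,1}=i^{m-1}y^m\log y\quad(m\text{ odd}).
\end{gathered}
\end{equation}

\begin{lemma}\label{L2.4}
Let $v\in H^2\cap H_0^1$, and let $m$ run over the even numbers with $2\le m\le n+1$.

{\rm(i)} If $\Delta v\in\cC^n$, then $v\in\cC^{n+2}$ up to a linear combination of $h_{m,1}$, $\tilde h_{m,1}$.

{\rm(ii)} If $\Delta v\in\cE^n$, then $v\in\cE^{n+2}$ up to a linear combination of $h_{m,j}$, $\tilde h_{m,j}$, $j=1,2$.
\end{lemma}

\begin{proof}
(i) The function $v-E\Delta v$ vanishes for $y=0$, its Laplacian is flat there, and its traces on $x=0$ and $x=R$ belong to $\cC^{n+2}$. By \eqref{2.4}, subtracting a combination of $h_{m,1}$, $\tilde h_{m,1}$ removes the even powers of $y$ from the Taylor polynomials of these traces. Extend the result oddly to $y<0$. The extension is locally in $H^1$, its Laplacian is of class $C^{n-1,\theta}$, and its lateral traces are of class $C^{n+1,\theta}$. Schauder estimates near a flat boundary give the assertion. The argument applies equally to a continuous $H^1$ function vanishing for $y=0$ whose lateral traces belong to $\cC^{n+2}$.

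(ii) Write $\Delta v$ in the form \eqref{2.3}. We have $(EA)\log y\in\cE^{n+2}$, and by (H1)--(H3)
$$
\Delta\bigl((EA)\log y\bigr)-A\log y=(\Delta EA-A)\log y+2(EA)_y/y-EA/y^2\in\cC^n .
$$
Next,
$$
\zeta^k\bar\zeta^l\log\zeta=\Delta\Bigl[\frac{\zeta^{k+1}\bar\zeta^{l+1}}{4(k+1)(l+1)}\Bigl(\log\zeta-\frac1{k+1}\Bigr)\Bigr].
$$
This gives an element of $\cE^{n+2}$ with Laplacian $\Re(B\log\zeta)$. Its trace on $y=0$ is $p(x)\log x+q(x)$, with real polynomials $p=O(x^\nu)$ and $q$. We remove this trace by subtracting $\Re(p(\zeta)\log\zeta+q(\zeta))$. The other corner is treated in the same way.

Subtract these three particular solutions from $v$. The difference vanishes for $y=0$ and its Laplacian lies in $\cC^n$. Its lateral traces belong to $\cC^{n+2}$ up to terms $y^k\log y$, $\nu\le k\le n+1$. By \eqref{2.4} these terms are removed by $h_{k,1},\tilde h_{k,1}\in\cE^{n+2}$ for odd $k$, and by $h_{k,2},\tilde h_{k,2}$ for even $k$. Now the argument of (i) applies.
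\end{proof}

\begin{remark}\label{R2}
All constructions in the last two lemmas are continuous linear or bilinear operations. Hence, if the data are smooth in a parameter $t\in\mathbb R$ and bounded together with each of their $t$-derivatives, then so are all terms of the resulting decompositions. For functions of $t$, membership in $\cC^n$ and $\cE^n$ is always understood in this sense.
\end{remark}

The next lemma links the two corners.

\begin{lemma}\label{L2.5}
Let $n$ be even and $v=c\,h_{n,j}-\tilde c\,\tilde h_{n,j}+v'$, where either $j=1$ and $v'\in\cC^{n+2}$, or $j=2$ and $v'\in\cE^{n+2}$. If $\int_0^Rv\,dx\equiv0$, then $c=\tilde c$.
\end{lemma}

\begin{proof}
The integrals of $h_{n,j}$ and $\tilde h_{n,j}$ over $(0,R)$ coincide. Up to a smooth function they equal
$$
-\frac{i^n}{n+1}y^{n+1}\log^jy+O\bigl(y^{n+1}|\log y|^{j-1}\bigr),\qquad y\to+0 .
$$
The integral of $v'$ is $p(y)+q(y)\log y+o(y^{n+1})$ with polynomials $p,q$, and $q=0$ if $j=1$. Compare the coefficients of $y^{n+1}\log^jy$.
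\end{proof}

Finally, by Taylor's formula every $f\in\cE^n$ has an expansion
\begin{equation}\label{2.5}
f(\tau x,\tau y)=\sum_{d<n}\tau^d\bigl(f_{(d)}(x,y)+f^*_{(d)}(x,y)\log\tau\bigr)+o(\tau^{n-1}),\qquad\tau\to+0,
\end{equation}
uniformly on bounded subsets of the quadrant $x,y\ge0$. Here $f^*_{(d)}$ is the Taylor term of degree $d$ of $A+\Re B$, so it is a homogeneous polynomial. If $d<\nu$, or if $f\in\cC^n$, then $f_{(d)}^*=0$ and $f_{(d)}$ is the Taylor term of $f$.

\section{Homogeneous terms at a corner}\label{S3}

Let $\cP$ be the space of polynomials divisible by $x^2y$, and let $\cD=\Delta\partial_x$. For odd $M\ge3$ define the elements of $\cP$
$$
p_M=\sum_{1\le k<M/2}\frac{(-1)^{k-1}x^{2k}y^{M-2k}}{(2k)!\,(M-2k)!},\qquad
q_M=\sum_{1\le k<M/2}\frac{(-1)^kk\,x^{2k+3}y^{M-2k}}{(2k+3)!\,(M-2k)!}.
$$
Direct differentiation gives
$$
\cD p_M=0,\quad\cD q_M=-p_M,\quad\partial_x^2\partial_y^{M-2}p_M=1,\quad\Im\zeta^{M-1}=\pm(M-1)!\,\partial_xp_M .
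$$
If $Z\in\cP$ and $\cD Z=0$, then $Z_x$ is harmonic and vanishes on both axes. So the kernel of $\cD$ in $\cP$ is spanned by the $p_M$. These polynomials are even in $x$ and odd in $y$. Therefore
\begin{equation}\label{3.1}
\text{$\cD$ is injective on the $x$-odd elements and on the $y$-even elements of $\cP$.}
\end{equation}

Define a linear functional $\Lambda$ on polynomials by $\Lambda(x^ky^l)=(-1)^{l/2}k!\,l!$ if $k$ and $l$ are both even, and $\Lambda(x^ky^l)=0$ otherwise. For odd $M,N\geq3$ put
$$
\alpha(M,N)=\Lambda\Bigl(\frac x2(p_Mp_N)_x+(q_Mp_N)_x\Bigr).
$$

\begin{lemma}\label{L3.1}
{\rm(i)} Let $Z$ be a homogeneous polynomial of even degree $n\ge2$. If $c\,h_{n,1}+Z$ vanishes on both positive half-axes, then $\Lambda\Delta Z=\frac\pi2n!\,c$.

{\rm(ii)} If $Z\in\cP$ and $\cD Z=-Y_x$, then $\Lambda Z=\frac12\Lambda(xY_x)$.

{\rm(iii)} $(-1)^{(M+N)/2}\alpha(M,N)<0$. In particular, $\alpha(M,N)\alpha(N,M)>0$.
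\end{lemma}

\begin{proof}
By the definition, $\Lambda\Delta$ annihilates every monomial divisible by $xy$. In (i) the coefficient of $x^n$ in $Z$ is zero, and by \eqref{2.4} that of $y^n$ is $-\frac\pi2i^nc$. Since $\Lambda\Delta y^n=-i^nn!$, the assertion follows.

In (ii) we have $0=\Lambda\Delta(xZ_x)=2\Lambda Z_{xx}-\Lambda(xY_x)$. Also $\Lambda Z_{xx}=\Lambda Z$, because $Z$ is divisible by $x^2$.

For (iii), multiplying out the sums shows that $(-1)^{(M+N)/2}\alpha(M,N)$ equals
$$
\sum_{\substack{1\le k<M/2\\1\le l<N/2}}\binom{M+N-2k-2l}{M-2k}\biggl[(k+l)\binom{2k+2l}{2l}-k\binom{2k+2l+3}{2l}\biggr].
$$
In each bracket the ratio of the second term to the first is $\beta(2k+2l)/\beta(2k)$, where $\beta(s)=(s+1)(s+2)(s+3)/s$. The function $\beta$ is strictly increasing for $s\ge1$, so every bracket is negative.
\end{proof}

Below, $U_d$ and $W_d$ are homogeneous elements of $\cP$ of degree $d$ whose coefficients are smooth in $t$. They vanish for $d<3$. Equation \eqref{1.1} and its linearization lead to the recurrences
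\begin{align}
\cD U_d&=-F_d,& F_d&=\partial_tU_{d-3}+b\,\partial_xU_{d-2}+\frac12\partial_x\sum_{k+l=d-2}U_kU_l,\label{3.2}\\
\cD W_d&=-G_d,& G_d&=\partial_tW_{d-3}+b\,\partial_xW_{d-2}+\partial_x\sum_{k+l=d-2}U_kW_l.\label{3.3}
\end{align}

\begin{lemma}\label{L3.2}
Let \eqref{3.2} hold for $d\le n$.

{\rm(i)} If $\partial_tU_d\equiv0$ for all $d\le n$, then $\Lambda F_{n+1}=0$.

{\rm(ii)} Let $M$, $M'$ be odd, $3\le M\le M'\le n$, and $N=M+M'+5$. Suppose that $U_d\equiv0$ for $d<M$ and $\partial_tU_d\equiv0$ for $d<M'$. Then $U_M=f(t)p_M$, $\partial_tU_{M'}=g(t)p_{M'}$, and
$$
\Lambda F_{n+1}=\begin{cases}0,&n+1<N,\\ \alpha(M',M)fg,&n+1=N.\end{cases}
$$

{\rm(iii)} In the situation of {\rm(ii)} let $n+1=N$ and $K=M+N+5$. Let \eqref{3.3} hold for $d\le n'$, where $n'\ge N$, with $W_d\equiv0$ for $d<N$ and $W_N=\gamma(t)p_N$. Then
$$
\Lambda G_{n'+1}=\begin{cases}0,&n'+1<K,\\ \alpha(N,M)f\gamma'+\alpha(M,N)f'\gamma,&n'+1=K.\end{cases}
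$$
\end{lemma}

Note that for $d\le K$ the expression $G_d$ involves $U_k$ only with $k\le M+3<N$.

\begin{proof}
Put $U=\sum U_d$ and $W=\sum W_d$. Equations for these sums are read degree by degree, as far as the recurrences are assumed. The \emph{order} of a sum is the least degree of a term which is not identically zero. We write $Z^{\ev}$, $Z^{\od}$ for the even and odd parts in $x$, and $Z^+$ for the even part in $y$. Note that $\Lambda Z=\Lambda Z^+$ and $\Lambda Z_x=\Lambda\partial_xZ^{\od,+}$.

Separating parities in \eqref{3.2}, we obtain
\begin{equation}\label{3.4}
\cD U^{\od}+bU^{\od}_x+(U^{\ev}U^{\od})_x=-U^{\ev}_t .
\end{equation}
By \eqref{3.1}, the lowest term on the left is $\cD$ applied to the lowest term of $U^{\od}$. The same observation will be used for the other equations below. In case (i) it gives $U^{\od}=0$. Then $F_{n+1}$ is odd in $x$ and $\Lambda F_{n+1}=0$.

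(ii) Both $U_M$ and $\partial_tU_{M'}$ lie in the kernel of $\cD$, which gives their form. By \eqref{3.4},
\begin{equation}\label{3.5}
U^{\od}=g\,q_{M'}+\dots,\qquad U^{\ev}U^{\od}=fg\,p_Mq_{M'}+\dots,
\end{equation}
where dots denote terms of higher degree. Differentiate \eqref{3.2} in $t$ and take the $y$-even part:
$$
(\cD+b\partial_x+\partial_t)U_t^+=-\partial_x(UU_t)^+=-fg\,(p_Mp_{M'})_x+\dots
$$
So $U_t^+$ has order at least $M+M'+2=N-3$. By Lemma~\ref{L3.1}(ii), the value of $\Lambda$ on its term of degree $N-3$ is $\frac12fg\,\Lambda(x(p_Mp_{M'})_x)$. The $y$-even part of \eqref{3.4} now shows that $U^{\od,+}$ has no terms of degree less than $N$. Thus for $d\le N$ the term with $b$ contributes nothing to $\Lambda F_d$. The other two terms contribute nothing for $d<N$, and for $d=N$ their sum is $\alpha(M',M)fg$.

(iii) Formula \eqref{3.5} is also valid with $M$ in place of $M'$, and then it reads $U^{\od}=f'q_M+\dots$ From \eqref{3.3},
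\begin{equation}\label{3.6}
\cD W^{\od}+bW_x^{\od}=-W_t^{\ev}-\partial_x(UW)^{\od}.
\end{equation}
The last term has order at least $M+N-1>N$. Hence $W^{\od}=\gamma'q_N+\dots$ and
$$
(UW)^{\od}=f\gamma'\,p_Mq_N+f'\gamma\,q_Mp_N+\dots
$$
Furthermore,
$$
(\cD+b\partial_x+\partial_t)W^+=-f\gamma\,(p_Mp_N)_x+\dots
$$
So $W^+$ has order at least $K-3$, and the value of $\Lambda$ on its term of degree $K-3$ is $\frac12f\gamma\,\Lambda(x(p_Mp_N)_x)$. By the $y$-even part of \eqref{3.6}, $W^{\od,+}$ has no terms of degree less than $K$. Hence $\Lambda G_d=0$ for $d<K$, and
$$
\Lambda G_K=\tfrac12(f\gamma)'\Lambda\bigl(x(p_Mp_N)_x\bigr)+f\gamma'\Lambda\bigl((p_Mq_N)_x\bigr)+f'\gamma\,\Lambda\bigl((q_Mp_N)_x\bigr).
$$
This is the stated expression.
\end{proof}

\section{Solutions of constant norm}\label{S4}

Throughout this section $u$ satisfies the hypothesis of Theorem~\ref{T2}, and $v=u_x$.

\begin{lemma}\label{L4.1}
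The function $v$ extends to a bounded holomorphic function of $t$ in a strip around the real axis, with values in $H^2\cap H_0^1$. In this strip
\begin{equation}\label{4.1}
\Delta v=-u_t-(b+u)v,\qquad u=Jv,\qquad\int_0^Rv\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $u_j=\partial_t^ju$ and $a_j=[u_j]/j!$. By Lemma~\ref{L1}(i), $a_0<\infty$. Suppose that $a_0,\dots,a_{j-1}$ are finite. Differentiating \eqref{1.1} $j-1$ times in $t$, we get
$$
[u_j]_{H^{-2}}\le C(j-1)!\Bigl(a_{j-1}+\sum_{k=0}^{j-1}a_ka_{j-1-k}\Bigr).
$$
The same bound holds for the difference quotient $w=(u_{j-1}(\cdot+h)-u_{j-1})/h$. By the Leibniz formula, $w$ satisfies the equation of Lemma~\ref{L2.1} with $\psi=(u+u(\cdot+h))/2$ and $[f]_{L_2}\le Cj!\sum_{k=1}^{j-1}a_ka_{j-k}$. Apply that lemma and let $h\to0$. The limit $u_j$ is continuous in $L_2$ by Lemma~\ref{L1}(ii), and
$$
a_j\le C\Bigl(a_{j-1}+\sum_{k=0}^{j-1}a_ka_{j-1-k}+\sum_{k=1}^{j-1}a_ka_{j-k}\Bigr)
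$$
with $C$ independent of $j$. So the series $\sum_{j\ge1}a_jz^j$ is majorized by the solution of
$$
Y=C\bigl(z(a_0+Y)+z(a_0+Y)^2+Y^2\bigr),\qquad Y(0)=0,
$$
which is holomorphic near $z=0$ by the implicit function theorem. Hence $a_j\le C^{j+1}$. Since $\sup_t\|u_j(t)\|_{H^1}\le C([u_j]+[u_{j+1}])$, the function $u$ is bounded and holomorphic in a strip, with values in $H^1_0$. This gives the last two equalities in \eqref{4.1}.

The norm of $u$ is constant, so \eqref{1.7} yields $\mu=0$. Take the Dirichlet eigenfunctions of the Laplacian as $\varphi$ in \eqref{1.8}. We obtain
$$
v=(-\Delta)^{-1}\bigl(u_t+(b+u)v\bigr),
$$
first for real $t$ and then in the strip. In a smaller strip the expression in brackets is bounded and holomorphic with values in $L_{3/2}\subset H^{-1}$. Then so is $v$ with values in $H_0^1$, the bracket with values in $L_2$, and finally $v$ with values in $H^2$.
\end{proof}

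\begin{lemma}\label{L4.2}
For every $k$ we have $|v_t(t,x,y)|\le C_k(x+y)^k$ on $\mathbb R\times\Omega$.
\end{lemma}

\begin{proof}
We work at the corners $(0,0)$ and $(R,0)$ simultaneously. At the second one we use the variable $\tilde x=R-x$ and the function $\tilde v=u_{\tilde x}=-v$, and we mark all quantities by a tilde. In these variables \eqref{4.1} keeps its form, except that $\partial_t$ is replaced by $-\partial_t$.

\emph{Step 1. Raising the regularity.} Since $H^2\subset\cC^1$, equation \eqref{4.1} gives $\Delta v\in\cC^1$. Hence $v\in\cC^2$ by Lemma~\ref{L2.4}(i). Suppose that $v\in\cC^n$ with $n$ even. Then $\Delta v\in\cC^n$, and by the same lemma
\begin{equation}\label{4.2}
v-c_1(t)h_{n,1}+\tilde c_1(t)\tilde h_{n,1}\in\cC^{n+2}.
\end{equation}
The terms with $m<n$ are absent because $v\in\cC^n$.

Insert the expansions of $v(t,\tau x,\tau y)$ and $u(t,\tau x,\tau y)$ as $\tau\to+0$ into the boundary conditions and into \eqref{4.1}, understood in the sense of distributions, and compare coefficients. The polynomials $U_d=Jv_{(d-1)}$, $d\le n$, belong to $\cP$ and satisfy \eqref{3.2}. The coefficient of $\tau^n$ in the expansion of $v$ is $c_1h_{n,1}$ plus a homogeneous polynomial. It vanishes on both half-axes and its Laplacian is $-F_{n+1}$. By Lemma~\ref{L3.1}(i),
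\begin{equation}\label{4.3}
c_1=-\frac2{\pi n!}\Lambda F_{n+1}.
\end{equation}
The same holds at the second corner.

If all $U_d$, $\tilde U_d$ with $d\le n$ are independent of $t$, then $c_1=\tilde c_1=0$ by Lemma~\ref{L3.2}(i), and $v\in\cC^{n+2}$. If this happens at every step, then $v\in\cC^n$ for all $n$ and the Taylor series of $v_t$ at $(0,0)$ is zero. By Remark~\ref{R2} this proves the lemma.

Assume the contrary. Let $M'$ be the least degree for which $U_{M'}$ or $\tilde U_{M'}$ depends on $t$. Let $M\le M'$ be the least degree for which $U_M$ or $\tilde U_M$ is not identically zero. The description of the kernel of $\cD$ shows that $M$ and $M'$ are odd and
$$
U_M=fp_M,\quad\tilde U_M=\tilde fp_M,\qquad\partial_tU_{M'}=gp_{M'},\quad\partial_t\tilde U_{M'}=\tilde gp_{M'},
$$
where
\begin{equation}\label{4.4}
(f,\tilde f)\not\equiv(0,0),\qquad(g,\tilde g)\not\equiv(0,0).
\end{equation}
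Put $N=M+M'+5$, $K=M+N+5$ and $\nu=N-1$.

\emph{Step 2. The first logarithm.} By \eqref{4.3} and Lemma~\ref{L3.2}(ii), the process of Step~1 continues until $v\in\cC^\nu$. For $n=\nu$ we get \eqref{4.2} with
$$
c_1=-\frac{2\alpha(M',M)}{\pi\nu!}fg,\qquad\tilde c_1=\frac{2\alpha(M',M)}{\pi\nu!}\tilde f\tilde g .
$$
The signs differ because time is reversed at the second corner. On the other hand, $c_1=\tilde c_1$ by Lemma~\ref{L2.5}.

Thus $v\in\cE^{\nu+2}$. In the notation \eqref{2.5} put $W_d=Jv^*_{(d-1)}$. These polynomials vanish for $d<N$, and $v^*_{(\nu)}=c_1\Im\zeta^\nu$. So $W_N=\gamma p_N$ and $\tilde W_N=\gamma p_N$ with the same function $\gamma$, and
\begin{equation}\label{4.5}
\gamma=\varkappa fg=-\varkappa\tilde f\tilde g .
\end{equation}
The constant $\varkappa$ is nonzero by Lemma~\ref{L3.1}(iii).

\emph{Step 3. The first squared logarithm.} Suppose that $v\in\cE^n$, where $n$ is even and $\nu+2\le n\le K-1$. Since $N\ge M+8$, we have $n\le2\nu$. By Lemma~\ref{L2.3} and \eqref{4.1}, $\Delta v\in\cE^n$. Lemma~\ref{L2.4}(ii) gives
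$$
v-c_2(t)h_{n,2}+\tilde c_2(t)\tilde h_{n,2}\in\cE^{n+2}.
$$
Indeed, the terms $h_{m,1}$ with $m\ge\nu$ belong to $\cE^{n+2}$. The terms $h_{m,1}$ with $m<\nu$ and $h_{m,2}$ with $m<n$ are excluded by the expansion \eqref{2.5} of $v\in\cE^n$. The same applies at the second corner.

This time compare the coefficients of $\tau^d\log\tau$ in \eqref{4.1} and in the boundary conditions. The polynomials $W_d$, $d\le n$, belong to $\cP$ and satisfy \eqref{3.3}. The coefficient of $\tau^n\log\tau$ in the expansion of $v$ is $2c_2h_{n,1}$ plus a homogeneous polynomial. It vanishes on both half-axes and its Laplacian is $-G_{n+1}$. Hence
$$
c_2=-\frac1{\pi n!}\Lambda G_{n+1},
$$
and similarly for $\tilde c_2$. By Lemma~\ref{L3.2}(iii), both coefficients vanish if $n<K-1$, and then $v\in\cE^{n+2}$. So we reach $n=K-1$. There Lemma~\ref{L2.5} gives $c_2=\tilde c_2$. In view of Lemma~\ref{L3.2}(iii) and the reversal of time, this means
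\begin{equation}\label{4.6}
\alpha(N,M)(f+\tilde f)\gamma'+\alpha(M,N)(f+\tilde f)'\gamma=0 .
\end{equation}

\emph{Step 4. Contradiction.} All Taylor coefficients that occur are bounded functions of $t\in\mathbb R$, see Remark~\ref{R2}.

Let $M<M'$. Then $f$ and $\tilde f$ are constants. Integrating \eqref{4.1} in $x$ gives $\partial_t\int_0^Ru\,dx=u_{xx}|_{x=0}-u_{xx}|_{x=R}$, and therefore
$$
f-\tilde f=\frac d{dt}\int_0^R\partial_y^{M-2}u(t,x,0)\,dx .
$$
A constant which is the derivative of a bounded function is zero. So $f=\tilde f$, and this number is nonzero by \eqref{4.4}. Now \eqref{4.6} shows that $\gamma$ is constant, and by \eqref{4.5} so are $g$ and $\tilde g$. They are derivatives of bounded functions, hence $g=\tilde g=0$. This contradicts \eqref{4.4}.

Let $M=M'$. Then $g=f'$, $\tilde g=\tilde f'$, and \eqref{4.5} becomes
\begin{equation}\label{4.7}
2\gamma=\varkappa(f^2)'=-\varkappa(\tilde f^2)' .
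\end{equation}
The number $\theta=\alpha(M,N)/\alpha(N,M)$ is positive by Lemma~\ref{L3.1}(iii). By \eqref{4.6}, the continuous function $|\gamma|\,|f+\tilde f|^\theta$ is locally constant where it does not vanish. So it is constant on $\mathbb R$. The functions $f$, $\tilde f$ are bounded, and hence $\inf|\gamma|=0$ by \eqref{4.7}. The constant is therefore zero. On an interval where $\gamma\ne0$ we would have $\tilde f=-f$, and \eqref{4.7} would give $\gamma=-\gamma$. Hence $\gamma\equiv0$. Then $f^2$ and $\tilde f^2$ are constant, and by continuity so are $f$ and $\tilde f$. Again $g=\tilde g=0$, contrary to \eqref{4.4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{4.1}, the function $V=v_t$ satisfies
$$
\Delta V=-JV_t-(b+u)V-vJV
$$
in a strip where $u$ and $v$ are uniformly bounded. Lemmas~\ref{L4.1} and~\ref{L4.2} allow us to apply Lemma~\ref{L2.2}. Thus $V=0$ and $u_t=JV=0$.
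\end{proof}

\section{Large-time behavior and stationary solutions}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{1.4}, $\|u(t)\|$ is nonincreasing and has a limit $m$. Let $t_n\to+\infty$. By Lemma~\ref{L1}(i) the functions $u(t_n+\cdot)$ are bounded in $X([-1,0])$. By \eqref{1.1} and \eqref{1.9} their time derivatives are bounded in $L_2(-1,0;H^{-2})$. The Aubin--Lions lemma gives a subsequence and a point $s\in(-1,0)$ such that $u(t_n+s)$ converges in $L_2$. By continuous dependence $u(t_n)$ converges too. So the trajectory is precompact.

Consequently, the set $\omega$ of its limit points is nonempty, compact and connected, it attracts $u(t)$, and it lies on the sphere of radius $m$. Let $\phi=\lim u(t_n)\in\omega$. Passing to a diagonal subsequence, we may assume that $u(t_n-j)$ converges for every $j\in\mathbb N$. Then $u(t_n+\cdot)$ converges in $X([-j,j])$ for every $j$. The limit is a weak solution on $\mathbb R$ which has constant norm $m$ and equals $\phi$ at $t=0$. By Theorem~\ref{T2}, $\phi\in\cS$.
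\end{proof}

By Lemma~\ref{L4.1}, every $\phi\in\cS$ has the form $\phi=Jv$, where
\begin{equation}\label{5.1}
v\in H^2\cap H_0^1,\qquad-\Delta v-bv=vJv,\qquad\int_0^Rv\,dx=0 .
\end{equation}
Conversely, integration by parts shows that \eqref{5.1} implies $Jv\in\cS$.

\begin{proof}[Proof of Theorem~\ref{T3}]
Part (i) follows from Theorem~\ref{T1}, identity \eqref{1.4} and the definition of $m_*$.

(ii) We follow the scheme of \cite{BT,FLN} for positive solutions of superlinear problems. Take $k\in\mathbb N$ such that $\lambda=(2\pi k/R)^2+(\pi/L)^2>b$. Let $\ell=R/(2k)$ and $D=(0,\ell)\times(0,L)$. In this part of the proof, norms and integrals are taken over $D$. Put
$$
\varphi=\sin\frac{\pi x}\ell\,\sin\frac{\pi y}L,\qquad\mathcal G=(-\Delta-b)^{-1},
$$
with Dirichlet conditions on $\partial D$. Let $\mathcal K\subset H_0^1(D)$ be the cone of nonnegative functions which are symmetric about $y=L/2$ and nondecreasing in $y$ for $y<L/2$. These three properties are preserved by the map $v\mapsto vJv$. They are also preserved by the Dirichlet heat semigroup, and hence by $\mathcal G$. So $Tv=\mathcal G(vJv)$ is a compact continuous map of $\mathcal K$ into itself.

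By the fixed point index theorem in a cone \cite[Section~2]{FLN}, $T$ has a nonzero fixed point if there are $0<r<r'$ such that, for $v\in\mathcal K$,
$$
v\ne sTv\quad(\|v\|_{H^1}=r,\ 0\le s\le1),\qquad v\ne Tv+s\varphi\quad(\|v\|_{H^1}=r',\ s\ge0).
$$
The first condition holds for small $r$, because $T$ is quadratic. For the second it suffices to bound all solutions $v\in\mathcal K$ of $v=Tv+s\varphi$, $s\ge0$.

Multiplying this equation by $\varphi$, we find
$$
\iint v\varphi=\frac1{\lambda-b}\iint\varphi\,vJv+s\|\varphi\|^2 .
$$
Since $Jv\ge J(v\sin(\pi x/\ell))$,
$$
\iint\varphi\,vJv\ge\frac12\int_0^L\sin\frac{\pi y}L\Bigl(\int_0^\ell v\sin\frac{\pi x}\ell\,dx\Bigr)^2dy\ge\frac1{2L}\Bigl(\iint v\varphi\Bigr)^2 .
$$
So $\iint v\varphi$, $\iint\varphi\,vJv$ and $s$ are bounded. Separation of variables gives $\mathcal G\sin(\pi y/L)\le C\varphi$, whence $\iint v\sin(\pi y/L)\le C$. By the monotonicity in $y$, $\iint v\le C$. Therefore
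$$
\iint v^2Jv\le\Bigl(\iint v\Bigr)\sup_y\int_0^\ell v^2dx\le C\|v\|\,\|\nabla v\| .
$$
Testing the differential equation for $v$ with $v$, we get $\|\nabla v\|^2\le C(\|v\|\,\|\nabla v\|+1)$. Nash's inequality $\|v\|^2\le C\|\nabla v\|\iint v$ now bounds $\|\nabla v\|$.

Extend the fixed point $v$, which is positive in $D$, by odd reflections in the lines $x=j\ell$. Then $Jv$ is even about these lines and vanishes for $x=2j\ell$, so \eqref{5.1} holds. Different values of $k$ give different solutions.

(iii) Suppose that nonzero solutions $\phi_n=Jv_n$ tend to zero in $L_2$. By \eqref{5.1},
$$
\|v_n\|_{H^2}\le C\bigl(\|v_n\|+\|\phi_n\|\,\|v_n\|_{H^2}\bigr),\qquad\|v_n\|^2\le\|\phi_n\|\,\|v_n\|_{H^2}.
$$
Hence $\|v_n\|_{H^2}\le C\|v_n\|\to0$. A subsequence of $v_n/\|v_n\|$ converges to a Dirichlet eigenfunction of $-\Delta$ with eigenvalue $b$ and zero mean in $x$. This is possible only if \eqref{1.6} holds.

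Let \eqref{1.6} hold and let $R^2/L^2$ be irrational. Then the eigenvalue $b$ is simple, with the eigenfunction
$$
\varphi=\sin\kappa x\,\sin\frac{\pi ly}L,\qquad\kappa=\frac{2\pi k}R .
$$
Project \eqref{5.1} onto the orthogonal complement of $\varphi$. For large $n$ this gives $v_n=\varepsilon\varphi+\varepsilon^2w+O(\varepsilon^3)$ in $H^2$, where $0\ne\varepsilon=\varepsilon_n\to0$. Here $w\perp\varphi$, and $-\Delta w-bw$ is the projection of $\varphi J\varphi$. The projection of \eqref{5.1} onto $\varphi$ reads
\begin{equation}\label{5.2}
0=\iint\varphi\,v_nJv_n=\varepsilon^2\iint\varphi^2J\varphi-\varepsilon^3\iint\varphi_x\,J\varphi\,Jw+O(\varepsilon^4).
\end{equation}
For odd $l$ the coefficient of $\varepsilon^2$ is nonzero, which is a contradiction.

For even $l$ this coefficient vanishes. Write
$$
\sin^2\frac{\pi ly}L=\sum_{m\text{ odd}}\sigma_m\sin\frac{\pi my}L,\qquad d_m=\frac{\pi^2(m^2-l^2)}{L^2},
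$$
where $\sigma_m$ depends only on $m$ and $l$. Then
$$
Jw=\frac1{\kappa^2}\sum_{m\text{ odd}}\sigma_m\Bigl[\frac{1-\cos\kappa x}{d_m}-\frac{1-\cos2\kappa x}{4(d_m+3\kappa^2)}\Bigr]\sin\frac{\pi my}L .
$$
The coefficient of $\varepsilon^3$ in \eqref{5.2} is thus a positive multiple of $\Theta_l(12k^2L^2/R^2)$, where
$$
\Theta_l(z)=\sum_{m\text{ odd}}\sigma_m^2\Bigl[\frac{16}{m^2-l^2}-\frac1{m^2-l^2+z}\Bigr].
$$
This function is meromorphic, and it has a pole at $l^2-1$ because $\sigma_1>0$. So it has at most countably many zeros. Let $\mathcal N$ consist of all $\varrho>0$ such that either $\varrho^2$ is rational, or $\Theta_l(12k^2/\varrho^2)=0$ for some $k$ and some even $l$. This set is countable, and for $R/L\notin\mathcal N$ equality \eqref{5.2} is impossible.
\end{proof}

\end{document}
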